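\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\BA}{\mathrm{BA}_d}
\newcommand{\VWA}{\mathrm{VWA}_d}
\newcommand{\Pen}{\operatorname{Pen}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Self-affine fractals with few badly approximable vectors]{Self-affine fractals with few badly approximable vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the set $\BA$ of badly approximable vectors need not have full dimension in a self-affine set. For every large $d$ we construct a strongly separated self-affine set $K\subset\R^d$, contained in no affine hyperplane, with
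\[
0<\dim_H(K\cap\BA)<\dim_H K.
\]
In fact, outside a subset of smaller dimension, every point of $K$ is very well approximable. Full dimension also fails almost surely for percolation on $K$ with retention probability close to $1$. Thus the full dimension theorems for deterministic and random self-similar sets do not extend to affine maps.

In our construction, large dimension requires an exact alignment between distant digits. A badly approximable point must use maps which destroy this alignment.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The set $\BA$}
By Dirichlet's theorem, every $\xi\in\R^d$ satisfies $\dist(q\xi,\Z^d)\le q^{-1/d}$ for infinitely many $q\in\N$, where the distance is taken in the supremum norm. We are concerned with two opposite ways in which a vector can relate to this bound.

\begin{defn}
A vector $\xi\in\R^d$ is \emph{badly approximable} if $\inf_{q\in\N}q^{1/d}\dist(q\xi,\Z^d)>0$. It is \emph{very well approximable} if there is $\eta>0$ such that $\dist(q\xi,\Z^d)\le q^{-1/d-\eta}$ for infinitely many $q$. These two disjoint sets are denoted by $\BA$ and $\VWA$.
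\end{defn}

Both sets are Lebesgue null, but $\BA$ has Hausdorff dimension $d$. It is expected to have full dimension in natural fractals as well. The evident obstruction is that $\BA$ misses every rational affine hyperplane.

The usual tool for confirming this expectation involves two notions. A closed set $D\subset\R^d$ is \emph{hyperplane diffuse} if there is $\beta>0$ such that, for all $\xi\in D$ and all small $r$, the set $D\cap B_r(\xi)$ is not contained in the $\beta r$-neighborhood of an affine hyperplane. It is \emph{Ahlfors-regular} if it is the support of a measure which, for some $s>0$, gives mass $\asymp r^s$ to the balls of radius $r<1$ centered in $D$.

\begin{thm}[\cite{BFKRW}]\label{thm:BFKRW}
If $D\subset\R^d$ is nonempty and hyperplane diffuse, then $\dim_H(D\cap\BA)>0$. If $D$ is also Ahlfors-regular, then $\dim_H(D\cap\BA)=\dim_H D$.
\end{thm}

\subsection{Self-affine and random fractals}
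Let $\Phi=\{\varphi_a\}_{a\in\Lambda}$ be an iterated function system (IFS) of invertible affine contractions of $\R^d$. Its coding map is $\gamma_\Phi(\omega)=\lim_n\varphi_{\omega_1}\circ\dots\circ\varphi_{\omega_n}(0)$, and its attractor $K=\gamma_\Phi(\Lambda^\N)$ is called a \emph{self-affine set}. We say that $\Phi$ is \emph{diagonal} if all the linear parts are diagonal matrices. It is \emph{strongly separated} if the sets $\varphi_a(K)$ are pairwise disjoint.

Given $p\in(0,1]$, grow a random tree $T$ of words over $\Lambda$ by retaining each child of a retained word independently with probability $p$. Let $\partial T$ be the set of infinite words all of whose prefixes are retained. The set $E=\gamma_\Phi(\partial T)$ is called \emph{percolation on $K$}. It is an instance of a Galton--Watson fractal.

Suppose that $\Phi$ consists of similarities, satisfies the open set condition, and has an attractor lying in no affine hyperplane. For such $\Phi$, Dayan \cite[Theorems 1.6 and 1.7]{Day} proved that every supercritical Galton--Watson fractal $E$ almost surely satisfies $\dim_H(E\cap\BA)=\dim_H E$, conditioned on nonextinction. He did so by finding hyperplane diffuse Ahlfors-regular subsets of $E$ of almost full dimension. We show that both statements fail for affine maps, already in the deterministic case.

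\subsection{Main result and applications}

\subsubsection{Main theorem}

\begin{thm}\label{thm:main}
For every sufficiently large $d$ there is a strongly separated diagonal IFS in $\R^d$ whose attractor $K$ has the following properties.
\begin{enumerate}
\item $K$ contains a hyperplane diffuse set. In particular, it is contained in no affine hyperplane.
\item $0<\dim_H(K\cap\BA)\le\dim_H(K\setminus\VWA)<\dim_H K$.
\item For some $s>\dim_H(K\setminus\VWA)$, $K$ carries a probability measure $\mu$ which vanishes on every affine hyperplane and satisfies $\mu(B_r(\xi))=O(r^s)$ uniformly in $\xi$ and $r$.
\end{enumerate}
\end{thm}

By (3), the points of $K$ lying on no rational hyperplane already form a set of larger dimension than $K\cap\BA$. So the loss of dimension is not explained by the evident obstruction.

\subsubsection{Application to random fractals}

\begin{cor}\label{cor:random}
Let $E$ be percolation on the set $K$ of Theorem \ref{thm:main}, with $p$ close enough to $1$. Almost surely conditioned on nonextinction, $E$ is contained in no affine hyperplane and
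\[
\dim_H(E\cap\BA)\le\dim_H(K\setminus\VWA)<\dim_H E.
\]
\end{cor}

\subsubsection{Regular subsets and extremal measures}
The next statement follows at once from Theorem \ref{thm:BFKRW} and the mass distribution principle.

\begin{cor}
Let $K$ be as in Theorem \ref{thm:main}, and put $\sigma=\dim_H(K\setminus\VWA)<\dim_H K$. Every hyperplane diffuse Ahlfors-regular subset of $K$ has dimension at most $\sigma$. If a measure on $K$ gives mass $O(r^\alpha)$ to every ball of radius $r$, where $\alpha>\sigma$, then almost every point is very well approximable with respect to it.
\end{cor}

Friendly measures give zero mass to $\VWA$ \cite{KLW}. Hence no friendly measure on $K$ has Frostman exponent close to $\dim_H K$.

\subsection{Known results}
Full dimension of $\BA$ in irreducible self-similar sets with the open set condition goes back to Kleinbock and Weiss \cite{KW} and to Kristensen, Thorn and Velani \cite{KTV}. Das, Fishman, Simmons and Urba\'nski extended it to conformal dynamical systems \cite{DFSU1}. Beresnevich \cite{Ber} proved it for nondegenerate analytic manifolds, which include the self-affine moment curves.

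For diagonal systems, the same four authors \cite{DFSU2} considered irreducible Bara\'nski sponges with distinguishable coordinates. They bounded $\dim_H(K\cap\BA)$ from below by the supremum of the dimensions of the invariant measures. This gives full dimension for such carpets in the plane and for such Sierpi\'nski sponges. They left open what happens when this supremum is smaller than $\dim_H K$, as it can be by a theorem of Das and Simmons \cite{DS}. Recently Anttila, Fraser and Koivusalo \cite{AFK} proved full dimension for a class of non-linear carpets. To our knowledge, Theorem \ref{thm:main} gives the first self-affine set, not contained in a hyperplane, for which full dimension fails.

We use three ideas from earlier work. The first is the discovery in \cite{DS} that exponentially periodic sequences of maps can produce more dimension than stationary ones. The second is Kenyon's analysis \cite{Ken} of the one-dimensional Sierpi\'nski gasket, some of whose rational projections have positive length while others lose dimension. The third is the use of very well approximable parameters to control the interaction of distant digits, as in \cite{Bak,BK}.

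Our result has some limitations. The proof gives no explicit value of $d$. The coordinate projections of our system overlap, so it is not Bara\'nski, and we say nothing about that subclass. Finally, all contraction ratios are powers of $1/3$, but the translations involve one irrational number.

\subsection{Structure of the paper}
Section \ref{sec:types} is a self-contained study of sequences of three symbols, which will be the types of the maps. Section \ref{sec:IFS} explains the strategy and defines the IFS. In Section \ref{sec:lower} we construct the measure $\mu$. In Section \ref{sec:upper} we bound the dimension of $K\setminus\VWA$ and finish the proof of Theorem \ref{thm:main}. Section \ref{sec:random} deals with percolation.

\section{Type sequences}\label{sec:types}

\subsection{Preliminaries}
Let $e_1,e_2,e_3$ be the standard basis of $\R^3$, and let $\Delta$ be its convex hull. A \emph{path} is a Lipschitz map $N:[0,\infty)\to\R^3$ with $N(0)=0$ and $N'(s)\in\Delta$ for almost every $s$. Note that $N(s)/s\in\Delta$.

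A \emph{type sequence} $\tau\in\{1,2,3\}^\N$ defines a path $N^\tau$, whose derivative on $(n-1,n)$ is $e_{\tau_n}$. Thus $N_i^\tau(n)$ counts the occurrences of $i$ among $\tau_1,\dots,\tau_n$.

The \emph{model path} $N^*$ has derivative $e_1$, $e_2$, $e_3$ on the intervals
\[
(100^m,\,3\cdot100^m),\qquad(3\cdot100^m,\,4\cdot100^m),\qquad(4\cdot100^m,\,100^{m+1})
\]
respectively, for all $m\in\Z$. It satisfies $N^*(100s)=100N^*(s)$ and $N_2^*(3)=1/99$. Let $\tau^*$ be the type sequence with $\tau_1^*=3$ whose path has the same derivative as $N^*$ on $(1,\infty)$. The difference $N^{\tau^*}-N^*$ is bounded.

\begin{defn}
A positive integer $R$ divisible by $10$ is a \emph{run} of $\tau$ if
\[
N_2^\tau(3R)\le R/50\qquad\text{and}\qquad N_2^\tau(4R)-N_2^\tau(3R)\ge0.999R.
\]
\end{defn}

\subsection{The penalty of a path}
If $N'=e_i$ on an interval containing $s_0$, then on this interval
\begin{equation}\label{eq:motion}
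N(s)/s=e_i+\frac{s_0}{s}\bigl(N(s_0)/s_0-e_i\bigr).
\end{equation}
Hence $N^*(s)/s$ goes around a triangle in the interior of $\Delta$, with closed sides $Z_1,Z_2,Z_3$, where $Z_i$ lies on a line through $e_i$. The triangle is nondegenerate, because $e_1,e_2,e_3$ are not collinear. Put $\phi_i(u)=\dist(u,Z_i)$, and define
\[
\Pen_N(a,b)=\int_a^b\sum_{i=1}^3\phi_i\bigl(N(s)/s\bigr)N_i'(s)\,\frac{ds}{s}.
\]
The model path has zero penalty.

\begin{lem}\label{lem:penalty}
There is $\varepsilon>0$ such that every $\tau$ with finitely many runs satisfies
\[
\liminf_{S\to\infty}\frac{\Pen_{N^\tau}(1,S)}{\log S}\ge4\varepsilon.
\]
\end{lem}

\begin{proof}
Suppose not. Then for every $n$ we can find a type sequence $\tau^{(n)}$ and a number $S_n\ge n$ such that all runs of $\tau^{(n)}$ are smaller than $S_n/10$, and the penalty of its path on $(S_n,10^6S_n)$ is at most $14/n$.

Consider the maps $s\mapsto N^{\tau^{(n)}}(S_ns)/S_n$ on $[1,10^6]$. Along a subsequence they converge uniformly to a map $N$, and their derivatives converge weak-$*$. So $N'\in\Delta$ almost everywhere, and $N$ has zero penalty. Writing $u(s)=N(s)/s$, this means that for almost every $s$,
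\[
N_i'(s)>0\ \Longrightarrow\ u(s)\in Z_i.
\]
By continuity, $u(s)\in Z_1\cup Z_2\cup Z_3$ for all $s$.

At almost every $s$ for which $u(s)$ is a vertex of the triangle we have $u'(s)=0$, so $N'(s)=u(s)$ has three positive entries. No vertex lies on all three sides, so these $s$ form a null set. On each component of the complement of this set in $(1,10^6)$, $u$ stays in one open side $Z_i$, and hence $N'=e_i$.

By \eqref{eq:motion}, each component not adjacent to $1$ or $10^6$ is a complete traversal of a side. It has the same direction and the same ratio of endpoints as for $N^*$, namely $3$, $4/3$ or $25$. The remaining components have ratio at most $25$. So there are finitely many components, they visit the sides in cyclic order, and at least three of them are complete traversals.

One of these traverses $Z_2$. It has the form $(3\rho,4\rho)$ with $\rho\ge1/3$, and
\[
N_2(3\rho)=\rho/99,\qquad N_2(4\rho)-N_2(3\rho)=\rho.
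\]
For large $n$ in the subsequence, a multiple of $10$ nearest to $\rho S_n$ is therefore a run of $\tau^{(n)}$. This contradicts the choice of $S_n$.
\end{proof}

\subsection{Detecting runs by linear forms}
Let $H,P$ be linear forms on $\R^3$ with positive coefficients. For a path $N$ and $t>0$, define
\[
f^N_{H,P}(t)=H(N(s))/t,\qquad\text{where $s$ is given by }P(N(s))=t.
\]
Later, $P$ will measure the contraction in one coordinate, and $H$ the amount of information written into it. The function $f^N_{H,P}$ is bounded and is Lipschitz as a function of $\log t$. It also depends continuously on the coefficients of $H$ and $P$, uniformly in $N$ and $t$.

\begin{prop}\label{prop:forms}
There are linear forms $H_g,P_g$ $(1\le g\le k)$ with positive rational coefficients, and numbers $0<s_2<s_1$, such that $F^\tau=\sum_gf^{N^\tau}_{H_g,P_g}$ has the following properties.
\begin{enumerate}
\item $F^\tau(t)\le10^{-3}$ for all $\tau$ and $t$.
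\item $\liminf_{t\to\infty}F^{\tau^*}(t)>s_1$.
\item If $\tau$ has finitely many runs, then $\liminf_{t\to\infty}F^\tau(t)<s_2$.
\end{enumerate}
\end{prop}

\begin{proof}
The functions $1/P$, with $P$ a linear form with positive coefficients, span a dense subspace of $C(\Delta)$. Indeed, suppose a signed measure $\lambda$ annihilates all of them. Differentiating $a\mapsto\int(a\cdot u)^{-1}d\lambda(u)$ repeatedly at $a=(1,1,1)$ shows that $\lambda$ annihilates all monomials, so $\lambda=0$.

Let $\varepsilon$ be as in Lemma \ref{lem:penalty}. Choose such forms $\widetilde P_1,\dots,\widetilde P_q$ and real numbers $a_{ij}$ with
\[
\Bigl|\phi_i(u)+\sum_{j=1}^q\frac{a_{ij}}{\widetilde P_j(u)}\Bigr|\le\varepsilon\qquad(u\in\Delta,\ i=1,2,3).
\]
Put $\widetilde H_j(u)=\sum_ia_{ij}u_i+M\widetilde P_j(u)$, where $M>3\varepsilon$ is so large that all coefficients are positive. Let $G^N=\sum_jf^N_{\widetilde H_j,\widetilde P_j}$.

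Substituting $t=P(N(s))\asymp s$ and integrating by parts gives
\[
\int_1^Sf^N_{H,P}(t)\,\frac{dt}{t}=\int_1^S\frac{H(N'(s))}{P(N(s))}\,ds+O(1).
\]
For $H=P$ the right side is $\log S+O(1)$. Summing over $j$, we obtain for every path
\begin{equation}\label{eq:mean}
\Bigl|\int_1^SG^N(t)\,\frac{dt}{t}-qM\log S+\Pen_N(1,S)\Bigr|\le\varepsilon\log S+O(1).
\end{equation}

For an integer $J$ and $c>0$, let $(H_g,P_g)$ range over the pairs
\[
\Bigl(\frac cJ\,100^{l/J}\widetilde H_j,\ 100^{l/J}\widetilde P_j\Bigr),\qquad1\le j\le q,\quad0\le l<J.
\]
Then
\[
F^\tau(t)=\frac cJ\sum_{l=0}^{J-1}G^{N^\tau}(100^{-l/J}t).
\]
Fix $c$ so small that $F^\tau\le10^{-4}$ for all $\tau$ and $J$.

The function $G^{N^*}$ is continuous and periodic in $\log t$, with period $\log100$. By \eqref{eq:mean}, its mean is at least $qM-\varepsilon$. Its Riemann sums converge uniformly to the mean, and $G^{N^{\tau^*}}(t)-G^{N^*}(t)\to0$. So for large $J$,
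\[
\liminf_{t\to\infty}F^{\tau^*}(t)\ge c(qM-2\varepsilon).
\]

If $\tau$ has finitely many runs, then by \eqref{eq:mean} and Lemma \ref{lem:penalty} the upper logarithmic mean of $F^\tau$ is at most $c(qM-3\varepsilon)$. Hence so is its lower limit.

Choose $c(qM-3\varepsilon)<s_2<s_1<c(qM-2\varepsilon)$. Properties (1)--(3) hold with a uniform margin, so they survive a small perturbation making all coefficients rational.
\end{proof}

We fix these forms from now on. Applying (1) to constant sequences shows that $H_g(e_i)<P_g(e_i)$. We also fix $\kappa\ge2$ such that $\kappa P_g(e_i)\ge1$ for all $g$ and $i$.

\section{The iterated function system}\label{sec:IFS}

\subsection{Strategy}
Points will be written as $(x,w,z,v)$. Each map has one of three types, and some maps are \emph{marked}. The four groups of coordinates have different tasks.

The coordinates $w$ realize Proposition \ref{prop:forms}. Dimension is lost in $w$ unless the type sequence has infinitely many runs, that is, long stretches consisting almost entirely of type $2$.

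The coordinates $x\in\R^2$ can reach dimension $2$, although maps of type $2$ supply only half of the necessary digits. The other half is stored by earlier maps and delivered through a lacunary translation parameter. The two halves fit together exactly, unless a marked map comes between them and shifts $x_2$ relative to $x_1$.

Only marked maps write digits into $z$. A point which is not very well approximable must therefore use a marked map near the beginning of every late run, and it loses dimension in $x$.

Finally, the coordinate $v$ provides strong separation.

\subsection{Definition of the maps}
Let
\[
\mathcal A=\{(0,0),(1,0),(0,1)\},\quad\mathcal C=\{(0,0),(1,1),(2,2)\},\quad\mathcal D=\{0,1,2\}^2.
\]
The nine sums $X+Y$ with $X\in\mathcal C$ and $Y\in\mathcal A$ represent the nine classes of $\Z^2/3\Z^2$.

Let $d\ge2k+6$ and $\ell=d-k-3$, so that $\ell\ge d/2$. We write $\R^d=\R^2\times\R^k\times\R^\ell\times\R$. Let $L$ be an integer such that the forms $LH_g$ and $LP_g$ have integer coefficients. We take $L$ large enough for Lemma \ref{lem:shift} below, and so that
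\begin{equation}\label{eq:L}
s_2+(2\kappa+1)/L<s_1.
\end{equation}
Put
\[
p_m=2L\cdot100^m\quad(m\ge0),\qquad\theta=\sum_{m\ge0}3^{-p_m}.
\]

A letter $a$ of the alphabet $\Lambda$ consists of the following data:
\begin{itemize}
\item a \emph{type} $i\in\{1,2,3\}$;
\item pairs $(X^l,Y^l)$ for $1\le l\le L$, belonging to $\mathcal D\times\mathcal A$ if $i\ne2$, and to $\mathcal C\times\{(0,0)\}$ if $i=2$;
\item integers $0\le h_g<3^{LH_g(e_i)}$ for $1\le g\le k$;
\item a vector $\zeta\in\{0\}\cup\{1,2\}^\ell$;
\item a bit $\beta\in\{0,1\}$.
\end{itemize}
The letter is \emph{marked} if $\zeta\ne0$. Put $\chi=1$ for marked letters and $\chi=0$ for the others.

Fix a bijection $\iota:\Lambda\to\{0,\dots,|\Lambda|-1\}$. Let $Q$ be an integer larger than $L\log_3(2|\Lambda|)$, than $L+1$, and than all the numbers $LP_g(e_i)$. Put $r_1=r_3=1$ and $r_2=200$. The map $\varphi_a$ acts by
\begin{align*}
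x_1&\mapsto3^{-L}x_1+\textstyle\sum_{l=1}^L3^{-l}(X_1^l+\theta Y_1^l),\\
x_2&\mapsto3^{-L-\chi}x_2+\textstyle\sum_{l=1}^L3^{-l}(X_2^l+\theta Y_2^l),\\
w_g&\mapsto3^{-LP_g(e_i)}(w_g+2h_g),\\
z&\mapsto3^{-Qr_i}(z+\zeta),\\
v&\mapsto3^{-Q}(v+2\iota(a)).
\end{align*}
Let $K$ be the attractor of $\Phi=\{\varphi_a\}_{a\in\Lambda}$. It lies in $[0,2]^2\times[0,1]^{d-2}$. The IFS is strongly separated, since the images of $[0,1]$ in the coordinate $v$ are disjoint.

The \emph{pattern} of a word records the type of each letter and whether it is marked. There are $6^n$ patterns of length $n$, and the pattern determines the linear parts of the maps.

\subsection{Digits}
Fix $\omega\in\Lambda^\N$. We call $j=L(n-1)+l$, where $1\le l\le L$, a \emph{slot} of the letter $\omega_n$. We write $X(j),Y(j)$ for the digits $X^l,Y^l$ of that letter, and set $Y(j)=0$ for $j\le0$. Put
\[
\pi(j)=j+\#\{n'<n:\omega_{n'}\text{ is marked}\}.
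\]
The function $\pi(j)-j$ is nondecreasing, and it is constant on the slots of each letter.

Expanding $\theta$, we find that $\gamma_\Phi(\omega)$ has coordinates $x_1=\sum_{i\ge1}D_1(i)3^{-i}$ and $x_2=\sum_{i\ge1}D_2(i)3^{-i}$, where
\begin{equation}\label{eq:digits}
\begin{aligned}
D_1(i)&=X_1(i)+\sum_{m\ge0}Y_1(i-p_m),\\
D_2(i)&=\sum_{j:\,\pi(j)=i}X_2(j)+\sum_{m\ge0}\ \sum_{j:\,\pi(j)+p_m=i}Y_2(j).
\end{aligned}
\end{equation}
We call $i$ a \emph{position} and the numbers $p_m$ \emph{delays}. The $D_1(i)$ and $D_2(i)$ are integers between $0$ and $2+i$. Consequently
\begin{equation}\label{eq:tail}
\sum_{i>b}\bigl(D_1(i)+D_2(i)\bigr)3^{-i}=O(b\,3^{-b})\qquad(b\ge1).
\end{equation}

The coordinates $w$ are simpler. For $t\in\N$ put $n(t)=\lceil\kappa t/L\rceil$.

\begin{lem}\label{lem:w}
There is a constant $C$ such that the following hold for every type sequence $\tau$ and every $t\in\N$.
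\begin{enumerate}
\item Consider all words whose first $n(t)$ types agree with $\tau$. Their $w$-coordinates can be covered by $C\,3^{tF^\tau(t/L)}$ cubes of side $3^{-t}$.
\item Let the types be $\tau$, and choose all the digits $h_g$ independently and uniformly. Then $w$ falls in any given cube of side $3^{-t}$ with probability at most $C\,3^{-tF^\tau(t/L)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $g$, and let $n$ be the least integer with $LP_g(N^\tau(n))\ge t$. Then $n\le n(t)$. The digits $h_g$ of the first $n$ letters place $w_g$ in one of $3^{LH_g(N^\tau(n))}$ disjoint intervals. These intervals are equally likely, and their common length is at most $3^{-t}$ and comparable to it. Moreover,
\[
LH_g(N^\tau(n))=t\,f^{N^\tau}_{H_g,P_g}(t/L)+O(1).
\]
Taking the product over $g$ proves both claims.
\end{proof}

\subsection{A diffuse subset}
The marked letters of type $3$ have a common linear part $\operatorname{diag}(\rho_1,\dots,\rho_d)$, in which $\rho_d=3^{-Q}$ is the smallest entry. They also have the following property.

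\begin{quote}
$(*)$ Each coordinate has a digit, taking at least two values, whose change alters the translation in that coordinate and in no other, except for $v$.
\end{quote}

These digits are $X_1^1$, $X_2^1$, the $h_g$, the entries of $\zeta$, and $\beta$.

\begin{lem}\label{lem:diffuse}
The attractor $K'\subset K$ of the marked letters of type $3$ is hyperplane diffuse.
\end{lem}

\begin{proof}
Let $\xi\in K'$ and $0<r<1$. For each $1\le i\le d$, let $n$ be the least integer with $\rho_i^{n-1}\le r/4$, and change the digit given by $(*)$ in the $n$th letter of $\xi$. This gives a point $\xi^i\in K'\cap B_r(\xi)$. The $i$th coordinate of $\xi^i-\xi$ has absolute value $\asymp r$, and all its other coordinates vanish, except possibly the last.

The matrix with rows $(\xi^i-\xi)/r$ is therefore triangular, with bounded entries and with determinant bounded away from zero. So $\xi,\xi^1,\dots,\xi^d$ cannot all lie within $cr$ of one hyperplane, where $c>0$ is a constant.
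\end{proof}

\section{A measure of large dimension}\label{sec:lower}

Define a random word as follows. Its type sequence is $\tau^*$, and its marked letters are exactly those at the times $5\cdot100^m$, $m\ge0$. The slots of its letters of type $2$ form the intervals
\[
I_m=(3L\cdot100^m,\ 4L\cdot100^m],\qquad m\ge0.
\]
The slots in $I_m-p_m=(L\cdot100^m,\ 2L\cdot100^m]$ belong to letters of type $1$. On these slots let $Y(j)$ be uniform in $\mathcal A$, and on all other slots let $Y(j)=0$. Every other digit is uniform among its allowed values, and all choices are independent. Let $\nu$ be the law of this word, and let $\mu=(\gamma_\Phi)_*\nu$.

\begin{lem}\label{lem:xfull}
Under $\nu$, the point $x$ falls in any given square of side $3^{-t}$ with probability at most $9^{-t}\,t^{O(\log t)}$.
\end{lem}

\begin{proof}
No marked letter comes between $I_m-p_m$ and $I_m$, and $\pi(j)=j+m$ on both intervals.

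Let $m'\ne m''$ and $M=\max(m',m'')$. With delay $p_{m''}$, the digits $Y$ on $I_{m'}-p_{m'}$ contribute in \eqref{eq:digits} only to positions in
\[
(L\cdot100^M,\ 2L\cdot100^M+2L\cdot100^{M-1}+M]\subset(L\cdot100^M,\ 3L\cdot100^M].
\]
This interval meets none of the sets $I_m$ or $I_m+m$. Hence
\begin{equation}\label{eq:aligned}
\bigl(D_1(j),D_2(j+m)\bigr)=X(j)+Y(j-p_m)\qquad(j\in I_m).
\end{equation}

Put $V(j)=(X(j),Y(j-p_m))$ for $j\in I_m$, and $V(j)=X(j)$ for all other slots. These variables are independent, each is uniform on nine values, and together they determine $x$. Condition on $(V(j))_{j>t}$. It suffices to show that at most $t^{O(\log t)}$ values of $(V(j))_{j\le t}$ put $x$ in the given square.

Suppose that $I_m\cap[1,t]=(a,b]$ is nonempty, so that $3^m\le t$. The square determines $3^bx_1$ and $3^{b+m}x_2$ up to an error $O(t)$. By \eqref{eq:tail} and \eqref{eq:aligned}, it therefore leaves $O(t^2)$ possibilities for the class of
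\[
\sum_{a<j\le b}3^{b-j}\bigl(X(j)+Y(j-p_m)\bigr)
\]
modulo $3^{b-a}\Z^2$. The sums $\mathcal C+\mathcal A$ form a complete residue system modulo $3$, so this class determines $V(b),V(b-1),\dots,V(a+1)$ in turn. There are $O(\log t)$ relevant values of $m$. This leaves $t^{O(\log t)}$ possibilities for $V$ on $[1,t]\cap\bigcup_mI_m$.

Fix one of them. Now all the digits $Y$ are known. The remaining unknowns are ordinary ternary digits of $x_1$ and $x_2$, at distinct positions not exceeding $\pi(t)=t+O(\log t)$. The square leaves $t^{O(1)}$ possibilities for them.
\end{proof}

\begin{prop}\label{prop:mu}
The measure $\mu$ satisfies $\mu(B_r(\xi))=O(r^{2+s_1})$ uniformly in $\xi$ and $r$, and it vanishes on every affine hyperplane.
\end{prop}

\begin{proof}
Under $\nu$ the coordinates $x$ and $w$ are independent. The first claim thus follows from Lemma \ref{lem:xfull}, Lemma \ref{lem:w}(2) and Proposition \ref{prop:forms}(2).

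Let $f$ be a nonzero linear form on $\R^d$. Since the pattern is deterministic, $f(\gamma_\Phi(\omega))$ is a convergent series of independent discrete random variables, one for each letter. Consider a marked letter, which is of type $3$. If $f$ involves $v$, condition on all the digits of this letter except $\beta$. Otherwise choose a coordinate which $f$ involves, and condition on all the digits except the one given by $(*)$. In both cases we see that every atom of the corresponding summand has mass at most $1/2$.

By a theorem of L\'evy \cite{Lev}, a convergent series of independent discrete variables has no atoms if the product of the masses of their largest atoms is zero. So $f_*\mu$ has no atoms.
\end{proof}

\section{Points which are not very well approximable}\label{sec:upper}

By a run of a word or of a pattern we mean a run of its type sequence. We call a run $R$ \emph{interrupted} if the $n$th letter is marked for some $3R<n\le3.2R$.

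\subsection{Uninterrupted runs}

\begin{lem}\label{lem:VWA}
If $\omega$ has infinitely many runs which are not interrupted, then $\gamma_\Phi(\omega)\in\VWA$.
\end{lem}

\begin{proof}
Write $\xi=\gamma_\Phi(\omega)$, let $N$ be the path of its type sequence, and put $U=N_1+200N_2+N_3$. The $n$th letter contributes $3^{-QU(n)}\zeta$ to $z$. For a run $R$ we have
\[
U(3R)\le3R+4R=7R,\qquad U(3.2R)\ge200\cdot0.199R>28R.
\]
If $R$ is not interrupted, then $q=3^{QU(3R)}$ satisfies $\dist(qz,\Z^\ell)\le q^{-3}$.

Let $y\in\R^c$ consist of the other $c=d-\ell\le d/2$ coordinates of $\xi$, and put $B=q^{3/(c+1)}$. By Dirichlet's theorem there is an integer $1\le m\le B^c$ with $\dist(mqy,\Z^c)\le1/B$. Also $\dist(mqz,\Z^\ell)\le B^cq^{-3}=1/B$. Since
\[
mq\le B^{c+(c+1)/3}\le B^{(2d+1)/3},
\]
we obtain $\dist(mq\xi,\Z^d)\le(mq)^{-3/(2d+1)}$. The exponent $3/(2d+1)$ exceeds $1/d$, and $mq\to\infty$ with $R$.
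\end{proof}

\subsection{Interrupted runs}
The next lemma is the core of the proof. Any positive number of marked letters causes a loss of dimension, and the loss does not depend on their number.

\begin{lem}\label{lem:shift}
Let $L$ exceed a suitable absolute constant. Fix a pattern of length $4R$ for which $R$ is a sufficiently large interrupted run, and put $t=3.9RL$. Then the $x$-coordinates of all words beginning with this pattern can be covered by $3^{(2-0.002)t}$ squares of side $3^{-t}$.
\end{lem}

\begin{proof}
On the slots $j\le4RL$, the function $\pi$ is determined by the pattern and satisfies $j\le\pi(j)\le j+4R$. We assume $L\ge40$, so that $\pi(t)\le4RL$. Put
\[
a=3.5RL,\qquad I=(a,t]\cap\Z.
\]
The set $I$ consists of the slots of $0.4R$ letters.

\emph{Step 1: letters of the wrong type.}
At most $0.001R$ of the letters at times in $(3R,4R]$ are not of type $2$. There are at most $27^{0.001RL}$ choices for their digits $(X,Y)$. Each choice gives a translate of the set obtained by making all these digits zero. At the cost of this factor we may thus assume that
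\[
X(j)\in\mathcal C,\qquad Y(j)=0\qquad(3RL<j\le4RL).
\]

\emph{Step 2: positions outside the window.}
The positions $i\le a$ contribute to $x_1$ an element of $3^{-a}\Z\cap[0,2]$. The positions $i\le\pi(a)$ contribute to $x_2$ an element of $3^{-\pi(a)}\Z\cap[0,2]$. Together this gives $O(9^a3^{4R})$ possibilities.

By \eqref{eq:tail}, the positions beyond $t$ in $x_1$ and beyond $\pi(t)$ in $x_2$ contribute $O(t3^{-t})$. This costs a factor $O(t^2)$. It remains to count the contributions of the positions $I$ in $x_1$ and $(\pi(a),\pi(t)]$ in $x_2$.

\emph{Step 3: only one delay matters.}
By Step 1, a nonzero digit $Y$ can reach these positions only from a slot at most $3RL$. The delay must then lie in $(RL/2,\,4RL]$. This interval contains at most one of the $p_m$.

Let $p$ be that delay, if there is one. For $j\in I$ we have $X_1(j)=X_2(j)$, so \eqref{eq:digits} gives
\[
\delta(j):=D_1(j)-D_2(\pi(j))=Y_1(j-p)-Y_2(\hat\jmath)\in\{-1,0,1\}.
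\]
Here $\hat\jmath$ is the slot with $\pi(\hat\jmath)+p=\pi(j)$, and $Y_2(\hat\jmath)$ is read as $0$ if there is no such slot. If there is no such delay, then $\delta$ vanishes identically.

Consider the $L$ slots $j$ of one letter in $I$. Since $0\le D_1(j)\le3$, the sum of $D_1(j)3^{-j}$ over these slots takes at most $2\cdot3^L$ values. Since $\pi(j)-j$ is constant on them, this sum and $\delta$ determine the sum of $D_2(\pi(j))3^{-\pi(j)}$. At most $4R$ positions in $(\pi(a),\pi(t)]$ lie outside $\pi(I)$, and at each of them $D_2\in\{0,1\}$. The number of contributions left over from Step 2 is therefore at most
\begin{equation}\label{eq:middle}
2^{4.4R}\cdot3^{|I|}\cdot\#\{\text{possible functions }\delta\}.
\end{equation}

\emph{Step 4: forbidden values of $\delta$.}
We claim that
\begin{equation}\label{eq:delta}
\#\{\text{possible functions }\delta\}\le3^{|I|}(8/9)^{(|I|-8R)/3}.
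\end{equation}
This is clear if $\delta$ vanishes identically, so assume that $p$ exists. Let $j\in I$ and $j_0=j-p$.

If $j_0\notin[1,3RL]$, then $Y_1(j_0)=0$. This gives the constraint $\delta(j)\ne1$.

If $j_0\in[1,3RL]$, then a marked letter lies between the slots $j_0$ and $j$, because the run is interrupted. Hence $\pi(j_0)-j_0<\pi(j)-j$, and so
\[
j\le\pi(j_0)+p<\pi(j).
\]
Suppose that $\pi(j_0)+p=\pi(j')$ for some $j'\in I$. Then $j'\ne j$. Now $\delta(j)=1$ implies $Y_1(j_0)=1$, while $\delta(j')=-1$ implies $Y_2(j_0)=1$. As $(1,1)\notin\mathcal A$, we get the constraint
\[
\bigl(\delta(j),\delta(j')\bigr)\ne(1,-1).
\]

The slot $j'$ can fail to exist in two ways. Either $\pi(j_0)+p\le\pi(a)$, which forces $j\le a+4R$, or $\pi(j_0)+p$ is one of the at most $4R$ positions in $(\pi(a),\pi(t)]\setminus\pi(I)$. The map $j\mapsto\pi(j-p)+p$ is injective, so at most $8R$ slots $j$ are affected.

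We thus have at least $|I|-8R$ constraints. Each involves at most two slots, and each slot occurs in at most two of them. So at least a third of the constraints can be chosen to involve pairwise disjoint sets of slots. Each of these excludes at least a ninth of the assignments, which proves \eqref{eq:delta}.

\emph{Step 5: conclusion.}
Multiply the factors from Steps 1 and 2 by \eqref{eq:middle}, and use \eqref{eq:delta} with $|I|=0.4RL$. The number of squares needed is at most
\[
O(t^2)\cdot9^t\exp\Bigl(RL\bigl(0.001\log27-\tfrac{0.4}{3}\log\tfrac98\bigr)+8R\Bigr)\le O(t^2)\cdot9^te^{-0.012RL+8R}.
\]
Since $0.002\,t\log3<0.009RL$, the lemma follows when $L\ge3000$ and $R$ is large.
\end{proof}

\subsection{Final step}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C'$ be a large constant. Call a pattern of length $n(t)$ \emph{$t$-deficient} if the $(x,w)$-coordinates of all words beginning with it can be covered by $C'3^{(2+s_2)t}$ cubes of side $3^{-t}$.

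Let $\gamma_\Phi(\omega)\notin\VWA$, and let $\tau$ be the type sequence of $\omega$. We claim that the first $n(t)$ letters of $\omega$ have a $t$-deficient pattern for infinitely many integers $t$.

Suppose first that $\tau$ has finitely many runs. By Proposition \ref{prop:forms}(3), and since $F^\tau$ is Lipschitz in $\log t$, we have $F^\tau(t/L)<s_2$ for infinitely many integers $t$. The claim follows from Lemma \ref{lem:w}(1) and the trivial cover of $[0,2]^2$.

Suppose now that $\tau$ has infinitely many runs. By Lemma \ref{lem:VWA}, all large runs $R$ are interrupted. For $t=3.9RL$ we have $n(t)\ge4R$. Lemma \ref{lem:shift}, Lemma \ref{lem:w}(1) and Proposition \ref{prop:forms}(1) give a cover by $C\,3^{(2-0.002+0.001)t}$ cubes. This proves the claim.

Every map contracts $(z,v)$ by a factor $3^{-Q}$ or less. So the projection of $K$ to these coordinates is covered by $|\Lambda|^{\lceil t/Q\rceil}=O(3^{t/L})$ cubes of side $3^{-t}$. There are at most $6^{n(t)}=O(3^{2\kappa t/L})$ deficient patterns. Hence the points whose initial pattern is $t$-deficient are covered by
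\[
O\bigl(3^{(2+s_2+(2\kappa+1)/L)t}\bigr)
\]
cubes of side $3^{-t}$. Every point of $K\setminus\VWA$ belongs to infinitely many of these covers. By \eqref{eq:L},
\[
\dim_H(K\setminus\VWA)\le2+s_2+(2\kappa+1)/L<2+s_1.
\]

Proposition \ref{prop:mu} now gives (3) with $s=2+s_1$, and it shows that $\dim_HK\ge s$. Lemma \ref{lem:diffuse} gives (1). Together with Theorem \ref{thm:BFKRW}, it also gives $\dim_H(K\cap\BA)>0$, which completes (2).
\end{proof}

\section{The random case}\label{sec:random}

The argument is the standard energy method for percolation on trees \cite{Haw,Lyo}. We also use the following zero-one law \cite[Proposition 2.6]{Day}. If a supercritical Galton--Watson tree has a measurable property with positive probability, then almost surely conditioned on nonextinction, the tree of descendants of some vertex has this property.

\begin{proof}[Proof of Corollary \ref{cor:random}]
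Choose $\alpha$ with $\dim_H(K\setminus\VWA)<\alpha<2+s_1$. Let $p$ be so close to $1$ that $p|\Lambda|>1$ and $\alpha+\log_3(1/p)<2+s_1$.

Write $|\omega\wedge\omega'|$ for the length of the common prefix of two words. All maps contract by a factor $1/3$ or less, so $\|\gamma_\Phi(\omega)-\gamma_\Phi(\omega')\|=O(3^{-|\omega\wedge\omega'|})$. By Proposition \ref{prop:mu},
\[
\mathcal I=\iint p^{-|\omega\wedge\omega'|}\,\|\gamma_\Phi(\omega)-\gamma_\Phi(\omega')\|^{-\alpha}\,d\nu(\omega)\,d\nu(\omega')<\infty.
\]

Let $\nu_n$ be $p^{-n}$ times the restriction of $\nu$ to the words whose first $n$ letters form a vertex of $T$. Its expected mass is $1$, and the expected $\alpha$-energy of $(\gamma_\Phi)_*\nu_n$ is at most $\mathcal I$. Since $K$ is bounded, the second moment of the mass is bounded as well.

By the Paley--Zygmund and Markov inequalities there is $c>0$ such that, for each $n$, with probability at least $c$ the mass is at least $1/2$ and the energy is at most $1/c$. With probability at least $c$ this happens for infinitely many $n$. In that case a weak limit gives a nonzero measure on $E$ of finite $\alpha$-energy, so $\dim_HE\ge\alpha$.

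Next, for every $n$ there is a positive probability that each word of length $n$ extends to an element of $\partial T$. For large $n$ this makes $E$ so close to $K$ in the Hausdorff metric that it lies in no hyperplane.

The maps $\varphi_a$ are affine and invertible, so they preserve both properties. By the zero-one law, both hold almost surely conditioned on nonextinction. Finally, $E\cap\BA\subset K\setminus\VWA$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFK} R. Anttila, J. M. Fraser and H. Koivusalo, Badly approximable points on non-linear carpets, arXiv:2603.11822.
\bibitem{Bak} S. Baker, Iterated function systems with super-exponentially close cylinders, \emph{Adv. Math.} 379 (2021).
\bibitem{BK} B. B\'ar\'any and A. K\"aenm\"aki, Super-exponential condensation without exact overlaps, \emph{Adv. Math.} 379 (2021).
\bibitem{Ber} V. Beresnevich, Badly approximable points on manifolds, \emph{Invent. Math.} 202 (2015).
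\bibitem{BFKRW} R. Broderick, L. Fishman, D. Kleinbock, A. Reich and B. Weiss, The set of badly approximable vectors is strongly $C^1$ incompressible, \emph{Math. Proc. Cambridge Philos. Soc.} 153 (2012).
\bibitem{DFSU1} T. Das, L. Fishman, D. Simmons and M. Urba\'nski, Badly approximable vectors and fractals defined by conformal dynamical systems, \emph{Math. Res. Lett.} 25 (2018).
\bibitem{DFSU2} T. Das, L. Fishman, D. Simmons and M. Urba\'nski, Badly approximable points on self-affine sponges and the lower Assouad dimension, \emph{Ergodic Theory Dynam. Systems} 39 (2019).
\bibitem{DS} T. Das and D. Simmons, The Hausdorff and dynamical dimensions of self-affine sponges: a dimension gap result, \emph{Invent. Math.} 210 (2017).
\bibitem{Day} Y. Dayan, Diophantine approximations on random fractals, arXiv:1807.05023.
\bibitem{Haw} J. Hawkes, Trees generated by a simple branching process, \emph{J. London Math. Soc.} 24 (1981).
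\bibitem{Ken} R. Kenyon, Projecting the one-dimensional Sierpinski gasket, \emph{Israel J. Math.} 97 (1997).
\bibitem{KLW} D. Kleinbock, E. Lindenstrauss and B. Weiss, On fractal measures and Diophantine approximation, \emph{Selecta Math.} 10 (2004).
\bibitem{KW} D. Kleinbock and B. Weiss, Badly approximable vectors on fractals, \emph{Israel J. Math.} 149 (2005).
\bibitem{KTV} S. Kristensen, R. Thorn and S. Velani, Diophantine approximation and badly approximable sets, \emph{Adv. Math.} 203 (2006).
\bibitem{Lev} P. L\'evy, Sur les s\'eries dont les termes sont des variables \'eventuelles ind\'ependantes, \emph{Studia Math.} 3 (1931).
\bibitem{Lyo} R. Lyons, Random walks and percolation on trees, \emph{Ann. Probab.} 18 (1990).
\end{thebibliography}

\end{document}
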